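\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\est}{est}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Short Proofs for Sketching Quadratic Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Andoni, Chen, Krauthgamer, Qin, Woodruff and Zhang (ITCS 2016) separated two
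ways of sketching the cuts of an $n$-vertex graph within a factor $1\pm\eps$.
Being correct on all cuts at once takes $\Omega(n/\eps^2)$ bits, whereas being
correct on each fixed cut takes only $\tO(n/\eps)$ bits. We give a short
self-contained proof of each side of this separation, in a stronger form.
\begin{enumerate}
\item In the ``for all'' model, we apply Khintchine's inequality to the rows of
the adjacency matrix. This gives $\Omega(n\eps^{-2}\log(2\eps^2n))$ bits for
every $\eps\in(1/\sqrt n,1)$. It also shows that every weighted cut sparsifier
of the complete graph has $\Omega(n/\eps^2)$ edges.
\item In the ``for each'' model, we sample $O(n/\eps)$ edges independently by
effective resistance, and let the weight of each sample compensate for the
error of the earlier ones. The analysis is a single induction. It covers all
real query vectors and arbitrary edge weights, and never partitions the
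vertices or the edges.
\end{enumerate}
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{sketch} of a weighted graph $G$ with Laplacian $L$ is a random bit
string $\sk(G)$ from which one can estimate $x^TLx$ within a factor $1\pm\eps$.
A query $x\in\{0,1\}^n$ asks for the weight of a cut, and a general
$x\in\R^n$ is called a \emph{spectral} query. The sketch has the ``for all''
guarantee if, with good probability, all of its answers are correct. It has the
``for each'' guarantee if every query fixed in advance is answered correctly
with good probability.

Graph sparsification \cite{BK96,SS11,BSS14} achieves the first guarantee with
$O(n/\eps^2)$ weighted edges. The main result of Andoni, Chen, Krauthgamer,
Qin, Woodruff and Zhang \cite{ACK16} is that the factor $1/\eps^2$ is necessary
for the first guarantee but not for the second. It has two parts.
\begin{itemize}
\item[(A)] For $\eps\in(1/\sqrt n,1)$, ``for all'' cut sketches need
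$\Omega(n/\eps^2)$ bits, even on unweighted graphs. Cut sparsifiers need
$\Omega(n/\eps^2)$ edges, even if they are not required to be subgraphs.
\item[(B)] For $\eps\in(1/n,1/30)$, every graph with weights in $[1,W]$ has a
sketch of $\tO(n\eps^{-1}\log\log W)$ bits that answers each cut query with
high probability. For spectral queries and polynomially bounded $W$,
$\tO(n/\eps^{1.6})$ bits suffice.
\end{itemize}
Here $\tO(\cdot)$ hides polylogarithmic factors, and we assume $W\ge4$ so that
$\log\log W$ is positive.

\subsection{Our Contributions}\label{sec:results}

We prove (A) and (B) from scratch, each from one short lemma. The bounds that
come out are listed in Table~\ref{tab:results}.

The shortest earlier proof of a bit lower bound as in (A) that we know of is
due to Carlson, Kolla, Srivastava and Trevisan \cite{CKST19}, who obtain
$\Omega(n\eps^{-2}\log n)$ bits when $\eps=\omega(n^{-1/4})$. They replace the
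communication complexity argument of \cite{ACK16} by a rigidity lemma, which
says that regular bipartite graphs with nearly equal cuts share many edges.
They prove it by constructing a vector solution and rounding it with a random
hyperplane, and then use the asymptotic enumeration of regular graphs. We keep
their plan of rigidity followed by counting. However, we get rigidity from one
random sign vector, and the only objects we count are words over an alphabet.
Our lemma needs no regularity and allows weights. As a result it covers the
whole range of $\eps$, and it gives the edge bound directly, without the
rounding and encoding of sparsifiers used in \cite{ACK16}. The hard instance
for the edge bound is the complete graph, for which Alon \cite{Alo97} treated
regular sparsifiers with uniform weights.

The proof of (B) in \cite{ACK16} splits the graph by weight and then
recursively along sparse cuts. Jambulapati and Sidford \cite{JS18} simplified
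it and reached $\tO(n/\eps)$ bits for spectral queries with polynomially
bounded weights. They use an expander decomposition, a split into low-degree
and high-degree vertices, and Cheeger's inequality. Later sketches that are
themselves graphs \cite{CGP18,LWZ24,JSS24} also use expander decompositions.
Recently, Liu, Nguyen, Shah and Woodruff \cite{LNSW26} found a simple sketch
that avoids them, for cut queries only. It hashes the vertices so as to split
the edges into $\Theta(1/\eps^2)$ cells, and keeps an exact counter, a sampler
and a norm estimator for each vertex in each of its cells. A query estimates,
in each cell, the weight of the edges that cross the cut in the minority
direction, and takes a median over repetitions.

Our sketch is one list of independently sampled edges with real weights, and
the estimate is the quadratic form of this list. The same argument handles cut
and spectral queries, every weight range and every failure probability, with no
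cases and no repetitions. We do not recover the nearly linear construction time
of \cite{JS18} or the streaming implementation of \cite{LNSW26}, neither of
which is part of (B).

\begin{table}[t]
\centering
\begin{tabular}{|l|l|ll|}
\hline
 & \cite{ACK16} & \multicolumn{2}{l|}{this paper}\\
\hline\hline
``for all'', cut queries & $\Omega(n\eps^{-2})$
 & $\Omega(n\eps^{-2}\log(2\eps^2n))$ & Thm.~\ref{thm:bits}\\
cut sparsifiers (edges) & $\Omega(n\eps^{-2})$
 & $\Omega(n\eps^{-2})$, for $K_n$ & Thm.~\ref{thm:edges}\\
\hline
``for each'', cut queries & $\tO(n\eps^{-1})$
 & $O(n\eps^{-1}\log n)$ & Thm.~\ref{thm:upper}\\
``for each'', spectral queries & $\tO(n\eps^{-1.6})$
 & $O(n\eps^{-1}\log n)$ & Thm.~\ref{thm:upper}\\
\hline
\end{tabular}
\caption{The original bounds and ours. All rows but the second count bits. The
upper bounds are shown for polynomially bounded weights and constant failure
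probability.}
\label{tab:results}
\end{table}

\subsection{Highlights of Our Techniques}\label{sec:technique}

\subsubsection{Lower Bounds, ``For All'' Model}

Suppose we want a cut on which two given graphs differ. Split the vertices into
halves $A$ and $B$, and place the vertices of $B$ on random sides. A vertex of
$A$ whose two neighborhoods in $B$ differ in $h$ places then sees a difference
of about $\sqrt h$. We can choose its side so that this difference has the sign
we want, and so the differences add up over $A$. For degrees $d$ and
substantially different graphs, the total is about $n\sqrt d$. This exceeds the
permitted error $\eps nd$ when $d\ll1/\eps^2$. The argument is the classical
proof of Littlewood's mixed-norm inequality for bilinear forms \cite{Lit30}.

\subsubsection{Upper Bound, ``For Each'' Model}

After the normalization of Spielman and Srivastava \cite{SS11}, each edge
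becomes a unit vector $\phi_e$ in a space of matrices. A query becomes a unit
vector $Y$ in the same space, and the task is to estimate the mean of
$\ip{\phi_e}{Y}$ within $\eps/n$. So $k\approx n/\eps$ samples suffice if the
error of their \emph{sum} stays $O(1)$ in the direction $Y$.

To arrange this, we give each new sample $\phi$ the weight $1-\ip{D}{\phi}$,
where $D$ is the error vector so far. The sample adds variance at most
$\E\ip{\phi}{Y}^2$. It also erases the component of the old error along $\phi$.
As far as the old error is concerned, $Y$ has thus been replaced by a vector
whose squared length is smaller by $\ip{\phi}{Y}^2$. The two effects cancel.

This cancellation is the mechanism of the self-balancing walk of Alweiss, Liu
and Sawhney \cite{ALS21}. Dwivedi and Mackey \cite{DM21} ran that walk in a
Hilbert space to thin samples, and bounded its exponential moments in each
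fixed direction. Lemma~\ref{lem:balance} is a variant of their arguments. A
sketch may use real weights instead of signs, so our variant needs no random
signing, no failure event and no rounds of halving. What we add is this variant
and the observation that, applied to the matrices $\phi_e$, it is already a
sketch.

\section{Preliminaries}\label{sec:prelim}

Graphs are undirected, have vertex set $[n]$, and have positive edge weights.
We write $w_G(u,v)$ for the weight of a pair, which is $0$ for a non-edge, and
$w_G(S,\bar S)$ for the weight of a cut. A \emph{$(1+\eps)$-cut sparsifier} of
$G$ is a graph $H$ on $[n]$ with $w_H(S,\bar S)\in(1\pm\eps)\,w_G(S,\bar S)$
for all $S$. For an edge $e=\{u,v\}$ of weight $w_e$, let $b_e=\one_u-\one_v$.
The Laplacian is $L=\sum_e w_eb_eb_e^T$, and $L^+$ is its pseudoinverse.
Unmarked norms are Euclidean. For matrices this means the Frobenius norm, with
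$\ip{X}{Y}=\tr(X^TY)$.

We use two standard inequalities.

\begin{lemma}[Khintchine's inequality]\label{lem:khintchine}
If $a\in\R^m$ and $\tau$ is uniform in $\{\pm1\}^m$, then
$\E|\ip{a}{\tau}|\ge\norm{a}/2$.
\end{lemma}
\begin{proof}
Assume $\norm a=1$ and let $X=\ip a\tau$. Expanding gives $\E X^2=1$ and
$\E X^4\le3$. By H\"older's inequality,
$1=(\E X^2)^3\le(\E|X|)^2\,\E X^4\le3(\E|X|)^2$.
\end{proof}

\begin{lemma}\label{lem:exp}
If $|z|\le1/2$, then $e^{z-z^2}\le1+z$.
\end{lemma}
\begin{proof}
The function $\ln(1+z)-z+z^2$ vanishes at $0$. Its derivative $z(1+2z)/(1+z)$
has the sign of $z$ for $z>-1/2$.
\end{proof}

\section{Laplacian Matrices, ``For All'' Model}\label{sec:all}

The following two theorems imply (A).

\begin{theorem}\label{thm:bits}
Let $n\ge32$ and $\eps\in(1/\sqrt n,1)$. Let $\sk$ and $\est$ be algorithms,
possibly sharing random bits, such that every unweighted graph $G$ on $[n]$
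satisfies
\[
 \Pr\big[\,\est(S,\sk(G))\in(1\pm\eps)\,w_G(S,\bar S)
 \text{ for all }S\subseteq[n]\,\big]\ge3/4 .
\]
Then some output of $\sk$ has $\Omega(n\eps^{-2}\log(2\eps^2n))$ bits.
\end{theorem}

\begin{theorem}\label{thm:edges}
For $\eps\in(1/\sqrt n,1)$, every $(1+\eps)$-cut sparsifier of the complete
graph $K_n$ has $\Omega(n/\eps^2)$ edges.
\end{theorem}

Throughout this section, fix a partition $[n]=A\cup B$ with
$|A|=\lfloor n/2\rfloor$ and $|B|=\lceil n/2\rceil$. Both theorems follow from
the next lemma.

\begin{lemma}\label{lem:rows}
Suppose $|w_H(S,\bar S)-w_G(S,\bar S)|\le\Delta$ for all $S$. Let $M$ be the
$A\times B$ matrix with entries $M_{uv}=w_H(u,v)-w_G(u,v)$ and rows $M_u$. Then
\[
 \sum_{u\in A}|\ip{M_u}{\tau}|\le2\Delta\quad\text{for all }\tau\in\{\pm1\}^B,
 \qquad\text{and}\qquad
 \sum_{u\in A}\norm{M_u}\le4\Delta .
\]
\end{lemma}
\begin{proof}
For $\sigma\in\{\pm1\}^A$, the signs $(\sigma,\tau)$ describe a cut. Let
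$f(\sigma,\tau)$ be its weight in $H$ minus its weight in $G$. Negating $\tau$
does not affect pairs inside $A$ or inside $B$. A pair $(u,v)\in A\times B$
enters the cut if $\sigma_u\tau_v=1$ and leaves it otherwise. Hence
\[
 \sigma^TM\tau=f(\sigma,-\tau)-f(\sigma,\tau)\le2\Delta .
\]
Taking $\sigma_u$ to be the sign of $\ip{M_u}{\tau}$ gives the first bound.
Averaging it over $\tau$ and using Lemma~\ref{lem:khintchine} gives the second.
\end{proof}

\subsection{Sketch-size Lower Bound}

We prove Theorem~\ref{thm:bits}. Set
\[
 d=\max\{1,\lfloor(16\eps)^{-2}\rfloor\},\qquad
 q=\lfloor n/(2d)\rfloor,\qquad N=d\,|A| .
\]
Then $N=\Omega(n/\eps^2)$. Also $q\ge\max\{16,\eps^2n/3\}$, because either
$q=\lfloor n/2\rfloor$ or $q\ge\lfloor128\eps^2n\rfloor$.

Fix $d$ disjoint groups of $q$ vertices in $B$. Let $\mathcal F$ be the family
of graphs obtained by joining every vertex of $A$ to exactly one vertex of each
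group. Each such graph has $N$ edges, and we identify it with the word in
$[q]^N$ that lists its choices.

\begin{claim}\label{cl:close}
If one set of estimates is correct on all cuts of both $G\in\mathcal F$ and
$H\in\mathcal F$, then $G$ and $H$ differ in at most $N/2$ positions.
\end{claim}
\begin{proof}
Suppose first that $\eps\le1/16$, so that $\eps\sqrt d\le1/16$. No cut has more
than $N$ edges, so Lemma~\ref{lem:rows} applies with $\Delta=2\eps N$. If the
choices of $u\in A$ differ in $h_u\le d$ groups, then
$\norm{M_u}=\sqrt{2h_u}\ge h_u/\sqrt d$. Therefore
$\sum_uh_u\le8\eps\sqrt d\,N\le N/2$.

If $\eps>1/16$, then $d=1$ and both graphs are disjoint unions of stars
centered in $B$. Since $\eps<1$, an estimate is zero exactly when the cut is
empty. So $G$ and $H$ have the same components, and $G=H$.
\end{proof}

By averaging, we can fix the random bits so that all estimates are correct for
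at least $\frac34q^N$ graphs of $\mathcal F$. By Claim~\ref{cl:close}, at most
$2^Nq^{N/2}\le q^{3N/4}$ of these graphs share a sketch. Hence there are at
least $\frac34q^{N/4}$ distinct sketches. One of them has
$\Omega(N\log q)=\Omega(n\eps^{-2}\log(2\eps^2n))$ bits. \qed

\subsection{Cut-sparsifiers Lower Bound}

We prove Theorem~\ref{thm:edges}. Let $H$ be a $(1+\eps)$-cut sparsifier of
$G=K_n$ with $s$ edges, and put $d=2s/|A|$. Since $H$ is connected, $d\ge1$.
It suffices to show $d=\Omega(1/\eps^2)$. We may assume $d\le|B|/2$, as
otherwise $d\ge n/4\ge1/(4\eps^2)$.

Let $B_u$ be the set of $H$-neighbors of $u$ in $B$. At least half of the
vertices $u\in A$ have $|B_u|\le d$. With $M$ as in Lemma~\ref{lem:rows}, we
have $M_{uv}=-1$ for $v\notin B_u$. So for each such $u$, by Cauchy--Schwarz,
\[
 \frac{|B|}2\le|B\setminus B_u|=\sum_{v\in B_u}M_{uv}-\ip{M_u}{\one}
 \le\sqrt d\,\norm{M_u}+|\ip{M_u}{\one}| .
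\]
The largest cut of $K_n$ has $|A||B|$ edges, so the lemma holds with
$\Delta=\eps|A||B|$. Summing over these $u$ gives
\[
 \frac{|A||B|}4\le(4\sqrt d+2)\,\eps|A||B|\le6\sqrt d\,\eps|A||B| ,
\]
that is, $d\ge(24\eps)^{-2}$. \qed

\section{Laplacian Matrices, ``For Each'' Model}\label{sec:each}

We now prove (B). Section~\ref{sec:balance} treats independent samples of
arbitrary unit vectors, and Section~\ref{sec:graphs} applies the result to the
edges of a graph.

\subsection{Reweighting Independent Samples}\label{sec:balance}

\begin{lemma}\label{lem:balance}
Let $\phi_1,\dots,\phi_k$ be independent random unit vectors in a Euclidean
space, each with mean $\mu$, and let $\lambda\ge1$. Starting from $D_0=0$,
define
\begin{equation}\label{eq:rec}
 a_t=1-\ip{D_{t-1}}{\phi_t}/\lambda,\qquad D_t=D_{t-1}+a_t\phi_t-\mu .
\end{equation}
Then always $|a_t|\le2k$, and for every $t$ and every fixed vector $Y$,
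\[
 \Pr\big[\,|\ip{D_t}{Y}|>\lambda\norm Y\,\big]\le2e^{-\lambda/4}.
\]
\end{lemma}
\begin{proof}
Let $P_t$ be the self-adjoint map $Y\mapsto Y-\ip{\phi_t}{Y}\phi_t/\lambda$, so
that $D_t=P_tD_{t-1}+\phi_t-\mu$. Writing $z=\ip{\phi_t}{Y}$, we have
\begin{equation}\label{eq:contract}
 \lambda\norm{P_tY}^2=\lambda\norm Y^2-(2-1/\lambda)z^2\le\lambda\norm Y^2-z^2 .
\end{equation}
In particular $P_t$ does not increase norms. Hence $\norm{D_t}\le2t$ and
$|a_t|\le2k$.

We show by induction on $t$ that
\begin{equation}\label{eq:mgf}
 \E\,e^{\ip{D_t}{Y}}\le e^{\lambda\norm Y^2}
 \qquad\text{whenever }\norm Y\le1/2 .
\end{equation}
This is clear for $t=0$. For $t\ge1$ we have
$\ip{D_t}{Y}=\ip{D_{t-1}}{P_tY}+z-\E z$. Condition on $\phi_t$, which is
independent of $D_{t-1}$, and apply the induction hypothesis to $P_tY$, whose
norm is at most $1/2$. Then use \eqref{eq:contract} and, since $|z|\le1/2$,
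Lemma~\ref{lem:exp}:
\[
 \E\,e^{\ip{D_t}{Y}}
 \le\E\,e^{\lambda\norm{P_tY}^2+z-\E z}
 \le e^{\lambda\norm Y^2}e^{-\E z}\,\E\,e^{z-z^2}
 \le e^{\lambda\norm Y^2}e^{-\E z}(1+\E z)
 \le e^{\lambda\norm Y^2}.
\]
Finally, for any $Y\ne0$, apply \eqref{eq:mgf} to $\pm Y/(2\norm Y)$. By
Markov's inequality, each of the two tails has probability at most
$e^{\lambda/4-\lambda/2}$.
\end{proof}

\subsection{Graphs with General Edge Weights}\label{sec:graphs}

Let $G$ have at least one edge and weights in $[1,W]$. Let $r\le n$ be the rank
of $L$. Every $b_e$ is orthogonal to the kernel of $L$, and so lies in its
range. Hence the \emph{effective resistances} $R_e=b_e^TL^+b_e$ are positive.
They satisfy $\sum_ew_eR_e=\tr(L^+L)=r$, so $p_e=w_eR_e/r$ is a probability
distribution on the edges. For an edge $e$ and a query $x\in\R^n$, define
\[
 \psi_e=\frac{(L^+)^{1/2}b_e}{\sqrt{R_e}},\qquad \phi_e=\psi_e\psi_e^T,\qquad
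 \mu=\sum_ep_e\phi_e,\qquad y=L^{1/2}x,\qquad Y=yy^T .
\]
Since $\norm{\psi_e}=1$ and $\ip{\psi_e}{y}=b_e^Tx/\sqrt{R_e}$, we have
\begin{equation}\label{eq:dict}
 \norm{\phi_e}=1,\qquad \norm Y=x^TLx,\qquad
 \ip{\phi_e}{Y}=\frac{(b_e^Tx)^2}{R_e},\qquad \ip{\mu}{Y}=\frac{x^TLx}{r}.
\end{equation}
By Cauchy--Schwarz, the first three identities give
\begin{equation}\label{eq:cs}
 (b_e^Tx)^2\le R_e\cdot x^TLx .
\end{equation}

\medskip\noindent{\bf Sketching.}
Algorithm~\ref{alg:sketch} samples edges from $p$, reweights them by
\eqref{eq:rec}, and stores the weights in floating point.

\begin{algorithm}[ht]
\KwIn{A weighted graph $G$; parameters $\eps,\delta\in(0,1)$}
\KwOut{A sketch $\sk(G)$}
$\lambda\gets4\ln(2/\delta)$, \ $k\gets\lceil2\lambda n/\eps\rceil$\;
Sample edges $e_1,\dots,e_k$ independently from $p$\;
Compute $a_1,\dots,a_k$ by \eqref{eq:rec} with $\phi_t=\phi_{e_t}$, and set
$c_t\gets ra_t/(kR_{e_t})$\;
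Round each $c_t$ down to a multiple $m_t2^{j_t}$ of $2^{j_t}$, where
$j_t=\lfloor\log_2(\eps/(2kR_{e_t}))\rfloor$\;
\Return{the triples $(e_t,m_t,j_t)$ for $t\in[k]$}\;
\caption{{\bf Sketch}$(G,\eps,\delta)$}\label{alg:sketch}
\end{algorithm}

\medskip\noindent{\bf Estimation.}
The answer to a query $x$ is
\[
 \est(x)=\sum_{t=1}^km_t2^{j_t}\,(b_{e_t}^Tx)^2 .
\]

\begin{lemma}[Accuracy]\label{lem:accuracy}
For each $x\in\R^n$, we have $\est(x)\in(1\pm\eps)\,x^TLx$ with probability at
least $1-\delta$.
\end{lemma}
\begin{proof}
By \eqref{eq:rec}, $\sum_ta_t\phi_{e_t}=k\mu+D_k$. So \eqref{eq:dict} gives
\[
 \sum_tc_t(b_{e_t}^Tx)^2=\frac rk\,\ip{k\mu+D_k}{Y}
 =x^TLx+\frac rk\,\ip{D_k}{Y} .
\]
By Lemma~\ref{lem:balance}, with probability at least $1-\delta$ the last term
has absolute value at most $\frac{r\lambda}k\norm Y\le\frac\eps2\,x^TLx$. By
\eqref{eq:cs}, rounding changes each of the $k$ summands by at most
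$2^{j_t}R_{e_t}\,x^TLx\le\frac\eps{2k}\,x^TLx$.
\end{proof}

\begin{lemma}[Size]\label{lem:size}
Each triple $(e_t,m_t,j_t)$ takes $O(\log k+\log\log W)$ bits.
\end{lemma}
\begin{proof}
Since $k\ge2n/\eps$, the edge takes $O(\log k)$ bits. Since
$2^{j_t}>\eps/(4kR_{e_t})$, we have $|m_t|\le4r|a_t|/\eps+1\le4k^2+1$. Next,
$R_e\le w_eR_e\le n$. Applying \eqref{eq:cs} to the indicator of an endpoint of
$e$ gives $R_e\ge1/(nW)$. Hence $|j_t|=O(\log(kW))$.
\end{proof}

Together, the two lemmas prove the following theorem.

\begin{theorem}\label{thm:upper}
Let $\eps,\delta\in(0,1)$. Every $n$-vertex graph with weights in $[1,W]$ has a
sketch that, for each $x\in\R^n$, estimates $x^TLx$ within a factor $1\pm\eps$
with probability at least $1-\delta$. The sketch consists of
$k=O(n\eps^{-1}\log(2/\delta))$ edges with signed weights, and takes
$O(k(\log k+\log\log W))$ bits.
\end{theorem}

For $\eps>1/n$ and $\delta=n^{-C}$ with $C$ constant, the size is
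$O(n\eps^{-1}\log n\,(\log n+\log\log W))$ bits. This gives both statements
in (B). We close with three remarks that are not needed for the proof.

\begin{remark}[Computation]
The recurrence \eqref{eq:rec} uses only the inner products
$\ip{\phi_e}{\phi_f}=(b_e^TL^+b_f)^2/(R_eR_f)$ and $\ip{\mu}{\phi_e}=1/r$. So,
given $L^+$, the weights $c_t$ take $O(k^2)$ arithmetic operations.
\end{remark}

\begin{remark}[Nonnegative weights]
Since $\phi_t$ is independent of $D_{t-1}$, Lemma~\ref{lem:balance} also gives
$\Pr[a_t<0]\le\delta$. Thus for $\eps>1/n$ and $\delta=n^{-C}$ with $C$ large,
the sketch is with high probability a reweighted subgraph of $G$ with
$O(n\eps^{-1}\log n)$ edges. It is then a graphical spectral sketch in the
sense of \cite{CGP18}.
\end{remark}

\begin{remark}[Symmetric diagonally dominant matrices]
Such a matrix $Q$ is a nonnegative diagonal matrix, which can be stored, plus
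$\sum_{u<v}|Q_{uv}|\,b_{uv}b_{uv}^T$ with
$b_{uv}=\one_u+\operatorname{sign}(Q_{uv})\one_v$. The proof above applies to
this sum without change, at the cost of one sign bit per edge.
\end{remark}

\end{document}
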